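\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\begin{document}

\title[Real identifiability on Veronese and Segre--Veronese surfaces]{Real identifiability and the number of real decompositions on Veronese and Segre--Veronese surfaces}
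\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider ternary forms of any degree, or forms of any bidegree on $\p^1\times\p^1$, and a rank $r\ge2$ for which the general form of rank $r$ has a finite number $\delta$ of complex decompositions. We prove that every integer between $0$ and $\delta$ is the number of real decompositions on a nonempty euclidean open set of real forms of complex rank $r$. Angelini, Bocci and Chiantini obtained this conclusion for six spaces of tensors with $\delta=2$.

In particular, in every degree $d\geq7$ not divisible by $3$ there is an open set of real ternary forms of generic rank which are identifiable over $\R$ but not over $\C$. The cases $d=7,8$ had been found by computer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

A tensor of rank $r$ is \emph{identifiable} if it is a sum of $r$ tensors of rank $1$ in only one way, up to order. A decomposition is \emph{real} if each of its summands is real, and a real tensor is \emph{identifiable over $\R$} if it has only one real decomposition of minimal length.

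For general symmetric tensors, identifiability over $\C$ is understood. In degree at least $3$ it holds below the rank predicted by a count of parameters, with three exceptions \cite{COV}. At the generic rank it holds only for binary forms of odd degree, ternary quintics and quaternary cubics \cite{GM}. When the general tensor of rank $r$ has a finite number $\delta>1$ of decompositions, one can ask how many of them are real, and above all whether exactly one can be real on an open set.

Angelini, Bocci and Chiantini \cite[Theorem 4.3]{ABC} answered this for six spaces of tensors in which $\delta=2$ and both decompositions lie on an elliptic normal curve: each of the numbers $0,1,2$ occurs on an open set. They also found by computer open sets of ternary septics and octics which are identifiable over $\R$, and asked whether real identifiability can be proved more generally. Septics had been studied by Micha{\l}ek, Moon, Sturmfels and Ventura \cite{MMSV}. Table \ref{tab1} collects these results for ternary forms. Later, Angelini \cite{A1,A2} treated some vectors of ternary forms, again with $\delta=2$, and Ranestad, Seigal and Wang \cite{RSW} studied real linear sections of Segre--Veronese varieties, which govern tensors with one very large factor. The behaviour in the absence of elliptic normal curves is listed as an open problem in \cite[Section 5]{A1}.

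\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
degree & rank $r$ & $\delta$ & real decompositions & notes\\ \hline
$6$ & $9$ & $2$ & $0,1,2$ & \cite[Theorem 4.3]{ABC}\\
$7$ & $12$ & $5$ & $0,1,5$ & \cite[Section 5]{MMSV}, \cite[Section 5]{ABC}\\
$8$ & $15$ & $16$ & $1$ & \cite[Section 5]{ABC}
\end{tabular}
\end{center}
\caption{}\label{tab1}
\end{table}

We settle the problem for all Veronese and Segre--Veronese surfaces, that is, for the spaces $\sym^d\C^3$ and $\sym^{d_1}\C^2\otimes\sym^{d_2}\C^2$, in all degrees and all ranks $r\geq 2$. Whenever $\delta$ is finite, \emph{every} integer $k$ with $0\le k\le\delta$ is the number of real decompositions on a nonempty open set (Theorem \ref{main}). The value $k=1$ gives real identifiability for ternary forms of generic rank in every degree $d\geq 5$ not divisible by $3$ (Corollary \ref{ternary}). The number $\delta$ is soon large: numerically, it is $320$ for $d=10$ and $2016$ for $d=11$ \cite{HOOS}. Our proof uses neither its value nor a computer.

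The essential case is that of generic rank, where we let the surface degenerate to a chain of scrolls. Toric degenerations are a standard source of lower bounds for dimensions and degrees of secant varieties \cite{Dr,SS}. Uniqueness requires control of \emph{all} decompositions, including those whose summands might diverge and cancel. We exclude such cancellations in Section \ref{sec:hankel}. In Section \ref{sec:chains} we show that every limit decomposition contains a distinguished pair of points. A single entry of the tensor can be used to turn all these $\delta$ pairs from conjugate to real. Section \ref{sec:curves} shows that, near the limit, no two pairs make the transition together, and Section \ref{sec:real} draws the conclusion. The idea of gaining one real decomposition by splitting a double point appears, for septics, in \cite[Proposition 5.6]{MMSV} and \cite[Section 5]{ABC}.

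The last section contains examples. The theorem does not extend to all spaces of tensors, and we do not know whether it extends to forms of generic rank in four or more variables.

\section{Hankel minors}\label{sec:hankel}

Throughout, $(X,L)$ is $(\p^2,\cO(d))$ or $(\p^1\times\p^1,\cO(d_1,d_2))$, with positive degrees. We call $L$ \emph{large} if $d\ge5$, respectively if $d_1,d_2\ge3$. The space of tensors is $V=H^0(L)^\vee$, with its usual real structure, and $N=\dim V$. The tensors of rank $1$ are the nonzero multiples of the evaluations $\ev_P$, $P\in X$. Let $\T_r\subset V$ be the closure of the set of sums of $r$ of them. The sum of $r$ general tensors of rank $1$ has finitely many decompositions with $r$ summands exactly when $\dim\T_r=3r$. In that case $\delta$ denotes their number.

\begin{rem}\label{generic}
Assume $\dim\T_r=3r$. Call $T\in\T_r$ \emph{generic} if its entries generate a field of transcendence degree $3r$ over $\Q$. Such a tensor has rank $r$ and exactly $\delta$ decompositions, and the $3r$ parameters of each decomposition are algebraically independent. This holds over any algebraically closed field of characteristic $0$.

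Near a generic real tensor $T$, the variety $\T_r$ is smooth and the $\delta$ decompositions move continuously, remain distinct and consist of distinct points. As conjugation permutes them, the number of real ones is constant on a neighbourhood of $T$ in $\T_r(\R)$. So, to obtain an open set with $k$ real decompositions, it suffices to find one generic real tensor with this property.
\end{rem}

Write the coordinates of the standard affine chart of $X$ as $(y,xy)$. Then $H^0(L)$ has the basis $y^jx^m$, with $0\le j\le h$ and $\alpha_j\le m\le\beta_j$, where
\[
\begin{array}{llll}
h=d,&\alpha_j=0,&\beta_j=j&\text{on }\p^2,\\
h=d_1+d_2,&\alpha_j=\max(0,j-d_1),&\beta_j=\min(j,d_2)&\text{on }\p^1\times\p^1.
\end{array}
\]
A tensor is thus an array $f=(f_{jm})$, whose $j$-th \emph{row} has length $s_j=\beta_j-\alpha_j+1$. We regard this row as the functional $f_j$ on polynomials of degree $<s_j$ given by $f_j(z^m)=f_{j,\alpha_j+m}$. The sequence $\alpha_j$ is convex and $\beta_j$ is concave. With $s_{-1}=s_{h+1}=0$ we have
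\begin{equation}\label{three}
s_{j-1}+s_j+s_{j+1}\le 3s_j\qquad(0\le j\le h),
\end{equation}
by concavity for $0<j<h$ and by inspection at the two ends.

In the rest of this section and in the next one we assume $\dim\T_r=3r=N$.

Let $K$ be the field of complex Puiseux series in $t$, with its non-archimedean absolute value, $|t|<1$. The norm of a Laurent polynomial in $K[z,z^{-1}]$ is the largest absolute value of a coefficient. Elements of norm $\le1$ have a \emph{reduction}, obtained by setting $t=0$ and denoted by a bar. Fix a generic complex array $f$. The tensor $T_f=(t^{-j^2}f_{jm})$, with entries in $K$, is generic too. Fix any of its $\delta$ decompositions:
\begin{equation}\label{dec}
t^{-j^2}f_{jm}=\sum_{i=1}^r\lambda_iy_i^jx_i^m ,
\end{equation}
with $\lambda_i,x_i,y_i\in K^*$ and the $x_i$ distinct. Our aim is to show that no summand is larger than the sum. Put
\[
\varphi_j=\sum_{m=\alpha_j}^{\beta_j}f_{jm}z^{-m-1},\qquad
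R_j=\sum_{i=1}^r\frac{\lambda_iy_i^j}{z-x_i}\Big(\frac{x_i}{z}\Big)^{\alpha_j},\qquad
G_j=\sum_{i=1}^r\frac{\lambda_iy_i^j}{z-x_i}\Big(\frac{x_i}{z}\Big)^{\beta_j+1}.
\]
Summing a geometric progression, we see that \eqref{dec} reads $G_j=R_j-t^{-j^2}\varphi_j$.

\begin{defn}
A set $S\subset\{0,\dots,h\}$ is \emph{sparse} if it contains no two consecutive integers. Its \emph{weight} is $w(S)=\sum_{j\in S}j^2$. A \emph{pair} consists of sets of integers $A=\{a_1<\dots<a_\ell\}$ and $B=\{b_1<\dots<b_\ell\}$, $\ell\geq0$, with $A+B\subset\{0,\dots,h\}$. Its \emph{diagonal} is the sparse set $\{a_1+b_1,\dots,a_\ell+b_\ell\}$. We write $\Delta_{A,B}(R)=\det(R_{a+b})_{a\in A,b\in B}$, and similarly for $G$. The empty minor is $1$.
\end{defn}

Every sparse set is the diagonal of a pair, for instance of one with $B=\{0,\dots,\ell-1\}$.

\begin{rem}\label{rearr}
Given two multisets of integers of equal size and a convex function $\phi$, the sum of $\phi(a+b)$ over a matching of the two is largest when they are matched in increasing order. Indeed, replacing $(a,b'),(a',b)$ by $(a,b),(a',b')$, where $a<a'$ and $b<b'$, does not decrease the sum. For $\phi(j)=j^2$ we call the sum the weight of the matching. In this case the increase is strict, so every other matching has smaller weight than the increasing one.
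\end{rem}

At $z=x_i$ the matrices $(R_{a+b})$ and $(G_{a+b})$ have a simple pole, with residue $(\lambda_iy_i^ay_i^b)$ of rank one. So their determinants have at most a simple pole there. If $p$ is a constant multiple of $\prod(z-x_i)$, it follows that $p\Delta_{A,B}(R)$ and $p\Delta_{A,B}(G)$ are Laurent polynomials. There are finitely many different minors, and we choose the constant so that
\begin{equation}\label{norm}
\max_{(A,B)}\big|t^{w(S)}p\,\Delta_{A,B}(R)\big|=1,
\end{equation}
where $S$ is the diagonal of $(A,B)$. The degree of a rational function will mean its order of growth at $\infty$.

\begin{lem}\label{minors}
Let $(A,B)$ be a pair with diagonal $S$.
\begin{enumerate}
\item The reduction $\rho_S$ of $t^{w(S)}p\Delta_{A,B}(R)$ depends only on $S$.
\item The Laurent polynomial $t^{w(S)}p\Delta_{A,B}(G)$ has norm $\le1$, and its reduction is
\[\gamma_S=\sum_{S'\subset S}\rho_{S'}\prod_{j\in S\setminus S'}(-\varphi_j).\]
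\item If $J\ne\emptyset$ is disjoint from $S$ and $S\cup J$ is sparse, then
\[\rho_S^{|J|-1}\rho_{S\cup J}=\prod_{j\in J}\rho_{S\cup\{j\}},\qquad
\gamma_S^{|J|-1}\gamma_{S\cup J}=\prod_{j\in J}\gamma_{S\cup\{j\}}.\]
\item The product $\rho_S\prod_{j\in S}z^{\alpha_j}$ is a polynomial, and $\deg\gamma_S\le r-\sum_{j\in S}(\beta_j+2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Translating $A$ and $B$ in opposite directions, assume $b_1=0$, so that $a_1\geq0$. Put $v_A=\det(Y_i^{a})_{1\le i\le\ell,\,a\in A}$. The linear map $Y_1^{j_1}\cdots Y_\ell^{j_\ell}\mapsto R_{j_1}\cdots R_{j_\ell}$ sends $v_Av_B$ to $\ell!\,\Delta_{A,B}(R)$. For $E=\{0,\dots,\ell-1\}$, the quotients $v_A/v_E$ and $v_B/v_E$ are Schur polynomials. The product of the Schur polynomials of two partitions is the Schur polynomial of their sum, plus an integer combination of those of partitions strictly lower in the dominance order \cite[I.6]{Mac}. Therefore
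\[
\Delta_{A,B}(R)=\Delta_{C,E}(R)+\sum_{C'}n_{C'}\Delta_{C',E}(R),\qquad n_{C'}\in\mathbb Z,
\]
where $(C,E)$ has diagonal $S$ and the diagonal $S'$ of each $(C',E)$ is strictly majorized by $S$. In particular $S'\subset[\min S,\max S]$ and $w(S')<w(S)$. By \eqref{norm}, after multiplication by $t^{w(S)}p$ the last sum reduces to $0$.

(2) Expand $\det(R_{a+b}-t^{-(a+b)^2}\varphi_{a+b})$. Up to sign, each term is a minor $\Delta_{A',B'}(R)$ times the product of the entries $-t^{-(a+b)^2}\varphi_{a+b}$ along a matching of $A\setminus A'$ with $B\setminus B'$. Complete this matching by the increasing matching of $A'$ with $B'$, and let $w'\le w(S)$ be the total weight. After multiplication by $t^{w(S)}p$, the term has norm at most $|t|^{w(S)-w'}$. By Remark \ref{rearr} only the increasing matching of $A$ with $B$ contributes to the reduction. This gives the formula.

(3) Take a pair $(A_1,B_1)$ with diagonal $S\cup J$. Let $(A_0,B_0)$ be its part with diagonal $S$, and let $(a(j),b(j))$ be the diagonal position with sum $j\in J$. Sylvester's determinant identity, for $R$ or for $G$, says
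\[
\Delta_{A_0,B_0}^{|J|-1}\,\Delta_{A_1,B_1}=\det\big(\pm\Delta_{A_0\cup\{a(j)\},\,B_0\cup\{b(j')\}}\big)_{j,j'\in J},
\]
with positive signs on the diagonal. Multiply by $p^{|J|}t^{w_0}$, where $w_0=|J|w(S)+w(J)$. A permutation of $J$ contributes a product of $|J|$ minors. Their increasing matchings together form a matching of two multisets, and these multisets do not depend on the permutation. The identity gives the increasing matching, of weight $w_0$. A permutation which moves $j$ gives a matching in which $a(j)$ is not matched with $b(j)$. Its weight is smaller than $w_0$, so its term reduces to $0$.

(4) The function $R_j$ has a pole of order at most $\alpha_j$ at $0$, and $\deg G_j\le-\beta_j-2$. Apply Remark \ref{rearr} to the convex sequences $\alpha_j$ and $-\beta_j$, for each term of the determinants.
\end{proof}

\begin{prop}\label{nocancel}
In every decomposition \eqref{dec} we have $|x_i|=1$, the reductions $\bar x_i$ are distinct, and $|t^{j^2}\lambda_iy_i^j|\le1$ for all $i,j$.
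\end{prop}

\begin{proof}
By \eqref{norm} there is a sparse set $S$ with $\rho_S\ne0$. Take one of minimal cardinality. Then $\gamma_S=\rho_S$ by Lemma \ref{minors}(2). By (4), $P=\rho_S\prod_{j\in S}z^{\alpha_j}$ is a nonzero polynomial of degree at most
\[r'=r-\sum_{j\in S}(s_j+1).\]
Let $W$ be the divisor of degree $r'$ on $\p^1$ formed by the zeros of $P$ and by $\infty$ with multiplicity $r'-\deg P$.

Call a row $j$ \emph{free} if $|j-i|\ge2$ for all $i\in S$. For $j$ free and $i\in S$, part (3) gives
\[\rho_S\,\rho_{(S\setminus\{i\})\cup\{j\}}=\rho_{S\setminus\{i\}}\,\rho_{S\cup\{j\}}=0.\]
Together with the minimality of $S$, this shows that $\rho_{S'\cup\{j\}}=0$ for all $S'\subsetneq S$. Hence $\gamma_{S\cup\{j\}}=\rho_{S\cup\{j\}}-\varphi_j\rho_S$. Put $\psi_j=\rho_{S\cup\{j\}}/\rho_S\in\C(z)$. By (3), for every sparse set $J$ of free rows we have $\rho_{S\cup J}=\rho_S\prod_J\psi_j$ and $\gamma_{S\cup J}=\rho_S\prod_J(\psi_j-\varphi_j)$. So (4) yields
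\begin{equation}\label{products}
P\prod_{j\in J}z^{\alpha_j}\psi_j\in\C[z],\qquad
\deg\Big(P\prod_{j\in J}z^{\beta_j+2}(\psi_j-\varphi_j)\Big)\le r'.
\end{equation}
Let $W_j$ be the effective divisor formed by the poles of $z^{\alpha_j}\psi_j$ in $\C$ and by the pole, if any, of $z^{\beta_j+2}(\psi_j-\varphi_j)$ at $\infty$. At each point of $\p^1$, apply \eqref{products} to the set of those $j\in J$ for which $W_j$ contains that point. We get $\sum_{j\in J}W_j\le W$. Taking for $J$ first the even and then the odd free rows, we find
\[\sum_{j\text{ free}}\deg W_j\le 2r'.\]

Let $j$ be free, and let $g$ be a polynomial of degree $<s_j$ which, as a binary form of degree $s_j-1$, vanishes on $W_j$. Then $z^{\alpha_j}\psi_jg$ is a polynomial, while $z^{\alpha_j}(\psi_j-\varphi_j)g$ has degree at most $\alpha_j-\beta_j-2+s_j-1=-2$. So the coefficient of $z^{-1}$ in their difference $z^{\alpha_j}\varphi_jg$ is zero. This coefficient is $f_j(g)$.

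Let $n\le r'$ be the number of distinct points of $W$ in $\C^*$. We have shown that each free row $f_j$ lies in a linear space of dimension at most $\deg W_j$, defined over the field generated by these $n$ numbers. The entries of $f$ are algebraically independent, so the free rows contain at most $n+2r'$ entries. By \eqref{three} the other rows contain at most $3\sum_{j\in S}s_j$ entries. Hence
\[
3r=N\le n+2r'+3\sum_{j\in S}s_j\le 3r'+3\sum_{j\in S}s_j=3r-3|S|.
\]
It follows that $S=\emptyset$ and $n=r$. Thus $|p|=1$, and $\bar p=\rho_\emptyset$ has $r$ distinct roots in $\C^*$. This proves the assertions on the $x_i$, and gives $|p'(x_i)|=1$. Finally, $t^{j^2}pR_j$ has norm $\le1$ by \eqref{norm}, and its value at $x_i$ is $t^{j^2}\lambda_iy_i^j\,p'(x_i)$.
\end{proof}

\section{Chains of binary forms}\label{sec:chains}

\begin{defn}
A \emph{chain} for an array $f$ is an unordered collection of $r$ quadruples $(j_i,x_i,u_i,v_i)$, with $j_i\in\{1,\dots,h\}$ and $x_i,u_i,v_i\in\C$, such that
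\begin{equation}\label{chain}
f_{jm}=\sum_{i:\,j_i=j+1}u_ix_i^m+\sum_{i:\,j_i=j}v_ix_i^m\qquad\text{for all }j,m.
\end{equation}
We call $x_i$ a \emph{node} of \emph{level} $j_i$. It contributes only to the rows $j_i-1$ and $j_i$.
\end{defn}

\begin{rem}\label{simple}
For fixed levels, \eqref{chain} is a polynomial map $\C^{N}\to\C^N$ defined over $\Q$. If $f$ is generic, the numbers $x_i,u_i,v_i$ of a chain must be algebraically independent. So they are distinct and nonzero, and the Jacobian matrix of \eqref{chain} is invertible there. In particular there are finitely many chains. As \eqref{chain} is linear in the $u_i,v_i$, a chain is then determined by its nodes and their levels. If $f$ and the nodes are real, the whole chain is therefore real.
\end{rem}

\begin{prop}\label{count}
A generic array $f$ has exactly $\delta$ chains.
\end{prop}

\begin{proof}
Take a decomposition \eqref{dec}. By Proposition \ref{nocancel}, the order in $t$ of $c_{ij}=t^{j^2}\lambda_iy_i^j$ is nonnegative. It is strictly convex in $j$, so there is $j_i\in\{1,\dots,h\}$ with $\bar c_{ij}=0$ for $j\ne j_i-1,j_i$. In the unknowns $x_i$, $u_i=c_{i,j_i-1}$ and $v_i=c_{i,j_i}$, the equations \eqref{dec} become
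\begin{equation}\label{family}
f_{jm}=\sum_{i=1}^r t^{(j-j_i)(j-j_i+1)}\,u_i\Big(\frac{v_i}{u_i}\Big)^{j-j_i+1}x_i^m ,
\end{equation}
and $y_i=t^{1-2j_i}v_i/u_i$. The quadruples $(j_i,\bar x_i,\bar u_i,\bar v_i)$ form a chain. By Remark \ref{simple} we have $\bar u_i\bar v_i\ne0$, so the $j_i$ were uniquely determined. Conversely, \eqref{family} specializes to \eqref{chain} at $t=0$. By Remark \ref{simple} and Hensel's lemma, each chain is the reduction of exactly one solution of \eqref{family}. So the chains correspond bijectively to the decompositions of $T_f$.
\end{proof}

We need a starting array with real chains. The use of measures on disjoint intervals goes back to Angelesco, and the estimate by angles below is of the kind used in \cite{BKT}.

\begin{lem}\label{realchains}
For every open interval $I\subset\R$ there is a generic real array $f$ all of whose chains are real, with nodes in $I$.
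\end{lem}

\begin{proof}
Choose disjoint compact intervals $I_0,\dots,I_h\subset I$ of positive length. The functionals $g\mapsto\int_{I_j}g\,\omega_j\,dz$, where $\omega_j$ is a polynomial of degree $<s_j$ positive on $I_j$, form a nonempty open set. So there is a generic real $f$ whose rows $f_j$ are of this form.

Given a chain, let $q_j$ be the monic polynomial whose roots are the nodes of levels $j$ and $j+1$, and put $c_j=s_j-\deg q_j$. Then $\sum c_j=N-2r=r$, and $f_j(q_jg)=0$ whenever $\deg g<c_j$. Let $\theta_j(\zeta)\in[0,\pi]$ be the angle under which $I_j$ is seen from $\zeta\in\C$, with $\theta_j=\pi$ on $I_j$. We claim that
\begin{equation}\label{angles}
\sum_{q_j(\zeta)=0}\theta_j(\zeta)\ge\pi c_j .
\end{equation}
Suppose that $e$ roots lie in $I_j$, and let $\tilde q_j$ be the monic factor containing the other roots. For all $\chi\in[0,\pi)$ but at most one, the real part of $\exp(\sqrt{-1}\chi)\,q_j$ is a nonzero real polynomial, orthogonal on $I_j$ to the polynomials of degree $<c_j$. It thus has at least $c_j$ distinct zeros in $I_j$. So a continuous branch of $\arg\tilde q_j$ on $I_j$ takes almost every value modulo $\pi$ at least $c_j-e$ times, and its total variation is at least $\pi(c_j-e)$. This variation is at most the sum of $\theta_j$ over the roots of $\tilde q_j$, which proves \eqref{angles}.

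Summing over $j$ gives $\sum_{i=1}^r\big(\theta_{j_i-1}(x_i)+\theta_{j_i}(x_i)\big)\ge\pi r$. Two disjoint compact intervals are seen under a total angle of at most $\pi$, with equality only from their own points. Hence $x_i\in I_{j_i-1}\cup I_{j_i}$ for all $i$, and Remark \ref{simple} applies.
\end{proof}

When $L$ is large, the rows $0,1,2,3$ have $\alpha_j=0$ and lengths $1,2,3,4$. This forces all chains to begin in the same way.

\begin{lem}\label{head}
Let $L$ be large and $f$ generic. Every chain has exactly $1,0,2,1$ nodes of levels $1,2,3,4$ respectively. A chain is determined by the pairs $(j_i,x_i)$ with $j_i\ge4$.
\end{lem}

\begin{proof}
Let $n_j$ be the number of nodes of level $j$, and put $e_j=s_0+\dots+s_j-3(n_1+\dots+n_j)$. In \eqref{chain}, the rows $0,\dots,j$ involve $3(n_1+\dots+n_j)+2n_{j+1}$ unknowns, and the remaining rows involve $3(r-n_1-\dots-n_j)-n_{j+1}$ unknowns. Since $f$ is generic, we get
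\begin{equation}\label{levels}
n_{j+1}\le e_j\le2n_{j+1}\qquad(0\le j<h).
\end{equation}
Now $e_0=1$ gives $n_1=1$, then $e_1=0$ gives $n_2=0$, and $e_2=3$ gives $n_3\geq2$. As $e_3=7-3n_3\ge0$, we have $n_3=2$, $e_3=1$ and $n_4=1$.

The rows $j\ge4$ thus form a system of $N-10$ equations in $N-10$ of the unknowns. The Jacobian matrix of \eqref{chain} is block triangular, so the Jacobian matrix of this smaller system is invertible. In particular the node $\xi$ of level $4$ is algebraic over the entries of those rows. The two nodes of level $3$ are the roots of a quadratic polynomial $q$ with
\begin{equation}\label{quadric}
f_2(q)=0,\qquad f_3\big((z-\xi)q\big)=0.
\end{equation}
These linear conditions on $q$ are independent, because the entries of $f_2,f_3$ are algebraically independent over $\Q(\xi)$. So $\xi$ determines the nodes of level $3$. The node of level $1$ is $f_{11}/f_{10}$. We conclude by Remark \ref{simple}.
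\end{proof}

We call \emph{tail} of a chain the $N-10$ numbers which occur in the rows $j\ge4$, with their levels. We have just seen that the tail solves the equations of these rows with invertible Jacobian matrix.

\section{Singular curves through general points}\label{sec:curves}

Points of $X$ are \emph{generic} over a subfield $F\subset\C$ if their affine coordinates are algebraically independent over $F$; if no field is named, $F=\Q$. We will use the following standard fact: if the coordinates of a complex vector have transcendence degree $n$ over $F$, its images under the derivations of $\C$ over $F$ form a vector space of dimension $n$. We also use the trisecant lemma \cite[Proposition 2.6]{CC02}: the span of $m\le M-2$ general points of an irreducible nondegenerate surface in $\p^M$ meets the surface only at those points.

The first lemma is a form of a result of Terracini, see \cite[Theorem 1.4]{CC02}.

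\begin{lem}\label{terracini}
Let $\cW$ be a space of sections of a line bundle on $X$, defined over a finitely generated field $F$. Let $P_1,\dots,P_m$, $m\geq1$, be generic over $F$. Assume that the space $\cE\subset\cW$ of sections singular at all the $P_i$ contains a reduced curve. Then:
\begin{enumerate}
\item $\dim\cE=\dim\cW-3m$, and in particular $\dim\cW\ge3m+1$;
\item if $\cW$ maps $X$ birationally onto its image, the general curve of $\cE$ is smooth away from the $P_i$ and the base locus of $\cW$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $H\in\cE$ generic over $F(P_1,\dots,P_m)$. It is reduced, so it has finitely many singular points, and the $P_i$ are algebraic over the field generated over $F$ by its coefficients. Hence these coefficients have transcendence degree $2m+\dim\cE$ over $F$. Let $\partial$ be a derivation of $\C$ over $F$, acting on coefficients. Then $\partial H\in\cW$. If $P$ is a singular point of $H$, applying $\partial$ to $H(P)=0$ gives $(\partial H)(P)=0$. So the sections in $\cW$ which vanish at all singular points of $H$ form a space of dimension at least $2m+\dim\cE\ge\dim\cW-m$. This space is contained in the space of sections vanishing at the $P_i$, which has dimension $\dim\cW-m$. Thus equality holds throughout, and (1) follows.

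Moreover, the image of a singular point $P$ outside the base locus lies in the span of the images of the $P_i$. By (1) the trisecant lemma applies, so $P$ has the same image as some $P_i$. Since the map is birational and $P_i$ is generic, $P=P_i$.
\end{proof}

\begin{lem}\label{double}
Let $L$ be large and $3m\ge N-3$. Suppose that a non-reduced curve $H\in|L|$ is singular at $m$ generic points. Then $H=2C$, where $C$ is smooth and is the only curve of its class through the points. Moreover $d\in\{6,8\}$, or the bidegree is, up to order, $(4,4)$, $(4,6)$ or $(4,8)$.
\end{lem}

\begin{proof}
Write $H=2C+H'$, with $C\ne0$ and $H'$ reduced or zero. At most $h^0(C)-1$ of the points lie on $C$. The others are singular points of $H'$, so by Lemma \ref{terracini}(1) there are at most $(h^0(H')-1)/3$ of them. Hence
\[N-h^0(H')\le3h^0(C)-1.\]
On $\p^2$, if $C$ and $H'$ have degrees $e$ and $e'$, this reads $e(e+4e'-3)\le4$. Since $2e+e'\ge5$, we get $e'=0$ and $e\in\{3,4\}$. On $\p^1\times\p^1$, with bidegrees $(e_1,e_2)$ and $(e_1',e_2')$, it reads
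\[(e_1-1)(e_2-1)+2e_1e_2'+2e_2e_1'\le3,\]
where $2e_i+e_i'\ge3$. If $e_2=0$ the left side is at least $5e_1+1>3$. So $e_2\geq1$, and likewise $e_1\ge1$. If $e_2'\ge1$, then $e_1=1$, hence $e_1'\ge1$, and the left side is at least $4$. So $e_2'=0$, likewise $e_1'=0$, and $(e_1,e_2)$ is $(2,2)$, $(2,3)$ or $(2,4)$ up to order.

In the five cases, $3m\ge N-3$ gives $m\ge h^0(C)-1$. Thus $m=h^0(C)-1$, the curve $C$ is determined by the points, and it is a generic member of its class. In particular it is smooth.
\end{proof}

\begin{prop}\label{tangent}
Let $L$ be large and $N=3r$. Let $T\in V$ have entries of transcendence degree at least $N-1$ over $\Q$. Suppose that
\begin{equation}\label{tandec}
T=\sum_{i=1}^{r-2}\lambda_i\ev_{P_i}+\lambda\ev_Q+\ev_Q\circ\,\partial_\tau,
\end{equation}
where the points lie in the affine chart of $X$ and $\partial_\tau$ is the derivative along $\tau\in\C^2$. Then the set $\{P_1,\dots,P_{r-2},Q\}$ depends only on $T$.
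\end{prop}

\begin{proof}
The right side of \eqref{tandec} depends on $3(r-2)+5=N-1$ parameters. So these are algebraically independent, and the transcendence degree is exactly $N-1$. The images of $T$ under the derivations of $\C$ over $\Q$ form a hyperplane of $V$. It corresponds to a curve $H\in|L|$, which depends only on $T$. By the chain rule, the hyperplane is spanned by the partial derivatives of \eqref{tandec} with respect to the parameters. Let $\cW\subset H^0(L)$ consist of the sections which are singular at $Q$ and whose Hessian matrix at $Q$ annihilates $\tau$. Then $H$ is the only curve of $\cW$ singular at $P_1,\dots,P_{r-2}$.

Suppose that $H$ is not reduced. By Lemma \ref{double}, with $m=r-1$, we have $H=2C$, where $C$ is smooth and defined over the field generated by the $r-1$ points. The condition on the Hessian says that $\tau$ is tangent to $C$ at $Q$. This contradicts the algebraic independence of the parameters. So $H$ is reduced.

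The space $\cW$ is defined over $\Q(Q,\tau)$, and it contains all sections with a triple point at $Q$. Since $L$ is large, these have no other base point and define a birational map. (On $\p^1\times\p^1$, use products of three $(1,1)$-forms through $Q$ with arbitrary forms of bidegree $(d_1-3,d_2-3)$.) By Lemma \ref{terracini}(2), the singular locus of $H$ is $\{P_1,\dots,P_{r-2},Q\}$.
\end{proof}

\section{Identifiability over $\R$ and chains}\label{sec:real}

We treat the generic rank first.

\begin{prop}\label{perfect}
Let $L$ be large and $\dim\T_r=3r=N$. For every $k\in\{0,\dots,\delta\}$ there is a generic real tensor with exactly $k$ real decompositions.
\end{prop}

\begin{proof}
Take $f$ as in Lemma \ref{realchains}, with $I=(0.45,0.55)$. By Proposition \ref{count} and Lemma \ref{head} it has $\delta$ distinct real tails. We keep the rows $j\ge4$, and with them the tails, but we replace the first four rows by
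\begin{equation}\label{rows}
f_0=(1),\quad f_1=(1,1),\quad f_2=(0,1,0),\quad f_3=(0,1,1,c),\qquad c\in[0.4,0.6].
\end{equation}

\emph{Step 1: coordinates in which two points may collide.} For the levels given by one of the $\delta$ chains, consider the system \eqref{family}, now with $t$ real. Replace its two terms of level $3$ by the single term
\begin{equation}\label{block}
t^{(j-3)(j-2)}\,\mu(\eta^{j-2}z^m).
\end{equation}
Here $\cA=\R[z]/(q)$ with $q=z^2-\sigma z-\omega$, $\mu\colon\cA\to\R$ is linear, and $\eta$ is a unit of $\cA$. Using the basis $1,z$ of $\cA$, we view $\sigma,\omega,\mu,\eta$ as six real unknowns, so the system is still square and real analytic. Put $D=\sigma^2+4\omega$.

For $t\ne0$, the term \eqref{block} contributes $t^6\mu\big(\eta^{-2}(t^{-5}\eta)^jz^m\big)$ to the tensor $(t^{-j^2}f_{jm})$. If $D\ne0$, this is a combination of the evaluations at two points whose $x$-coordinates are the roots of $q$. The two terms are real if $D>0$, while the two points are non-real if $D<0$. If $D=0$, then $\cA$ is the algebra of dual numbers, and the contribution has the form $\lambda\ev_Q+\ev_Q\circ\,\partial_\tau$.

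\emph{Step 2: the solutions at $t=0$.} Fix a tail, and let $\xi\in I$ be its node of level $4$. Ten unknowns remain: the three of level $1$, the six just introduced, and the coefficient $u$ of $\xi$ in row $3$. The rows $0$ and $1$ say that the three unknowns of level $1$ equal $1$. The rows $2$ and $3$ say that
\[
f_2(g)=\mu(g)\quad(\deg g\le2),\qquad f_3(g)=\mu(\eta g)+u\,g(\xi)\quad(\deg g\le3).
\]
We solve these equations as follows. The conditions \eqref{quadric} read $\sigma=0$ and $c-\xi-\sigma(1-\xi)-\omega=0$. Hence
\[q=z^2-\omega,\qquad \omega=c-\xi,\qquad |\omega|<0.15<\min\big(\xi^2,(1-\xi)^2\big).\]
The functional $f_2$ descends to a functional $\mu$ on $\cA$, with $\mu(1)=0$ and $\mu(z)=1$. The bilinear form $\mu(gg')$ on $\cA$ is nondegenerate. Next, $u=f_3(q)/q(\xi)=1/(\xi^2-\omega)\neq0$. The functional $g\mapsto f_3(g)-ug(\xi)$ vanishes on $q$ and on $(z-\xi)q$, so it equals $\mu(\eta g)$ for a unique $\eta\in\cA$. Evaluating it at $z-\xi$ and $z(z-\xi)$, we find $(z-\xi)\eta=z+1-\xi$. This element has norm $(1-\xi)^2-\omega\ne0$, so $\eta$ is a unit.

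Each of these operations is analytic in the ten entries of the first four rows, near the values \eqref{rows}. So the map from the ten unknowns to the ten entries has a local right inverse, and its Jacobian matrix is invertible. The same is true for the tail, and the whole system is block triangular at $t=0$. Thus each tail gives a real solution with invertible Jacobian matrix, depending continuously on $c\in[0.4,0.6]$. Its discriminant $D=4(c-\xi)$ is negative at $c=0.4$ and positive at $c=0.6$.

\emph{Step 3: perturbation.} By the implicit function theorem and compactness, these $\delta$ continuous families of real solutions persist, with the same signs of $D$ at the two ends, when $t>0$ is small and the nine entries in \eqref{rows} other than $c$ are slightly changed. We make the choice so that $t$ and the $N-1$ entries of $f$ other than $c$ are algebraically independent. Put $T(c)=(t^{-j^2}f_{jm})$. Its entries have transcendence degree at least $N-1$ for every $c$, and $T(c)$ is generic for all but countably many $c$.

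For $\nu=1,\dots,\delta$, let $D_\nu(c)$ be the discriminant of the $\nu$-th solution and $Z_\nu(c)\subset X$ the set of its points. The $y$-coordinate of a point of level $j$ is $t^{1-2j}$ times a number which stays in a fixed compact subset of $\C^*$. For $j\ge4$, its $x$-coordinate is close to the corresponding node of the tail. So, if $t$ and the perturbation are small enough, Lemma \ref{head} shows that the sets $Z_1(c),\dots,Z_\delta(c)$ are pairwise different for every $c$. This has two consequences.
\begin{itemize}
\item By Proposition \ref{tangent}, for each $c$ at most one of the numbers $D_\nu(c)$ is zero.
\item If $T(c)$ is generic, none of them is zero, since \eqref{tandec} has only $N-1$ parameters. Our solutions are then all the $\delta$ decompositions of $T(c)$, and the real ones are those with $D_\nu(c)>0$.
\end{itemize}

\emph{Step 4: conclusion.} Generic values of $c$ near $0.4$ and $0.6$ give $k=0$ and $k=\delta$. Let $0<k<\delta$, and arrange the discriminants as continuous functions $D_{(1)}\ge\dots\ge D_{(\delta)}$ of $c$. The sum $D_{(k)}+D_{(k+1)}$ changes sign on $[0.4,0.6]$, so it vanishes at some point. Its two terms cannot both vanish there, hence $D_{(k)}>0>D_{(k+1)}$ near that point. For a nearby $c$ with $T(c)$ generic, there are exactly $k$ real decompositions.
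\end{proof}

The other cases follow from classical arguments, which we include for completeness.

\begin{prop}\label{others}
Let $r\ge2$ and $\dim\T_r=3r$. Assume that $3r<N$ or that $L$ is not large. Then $\delta=1$, unless $(d,r)=(6,9)$ or $(d_1,d_2,r)=(4,4,8)$. In these two cases $\delta=2$, and the decompositions of a generic tensor lie on one elliptic normal curve $C$ of degree $2r$, with $2C\in|L|$.
\end{prop}

\begin{proof}
Generic identifiability in one rank implies it in all smaller ranks, as one sees by adding generic summands.

Let $L$ be large and $m=\lceil N/3\rceil-1$. Let $T$ be a sum of $m$ generic terms, and let $\cE$ be the space of sections singular at the $m$ points. By Terracini's lemma $\cE$ is the annihilator of the tangent space to $\T_m$ at $T$, so it depends only on $T$. It has dimension at least $N-3m\geq1$. If it contains a reduced curve, Lemma \ref{terracini} shows that $\dim\T_m=3m$ and that $\cE$ determines the points, so $T$ is identifiable. Otherwise Lemma \ref{double} shows that $\cE$ is spanned by one double curve $2C$. Then $N=3m+1$ and $\dim\T_m=3m$, which leaves $d=6$, $m=9$ and $d_1=d_2=4$, $m=8$. In both cases $L$ embeds $C$ as an elliptic normal curve of degree $2m$. All decompositions of $T$ lie on $C$, and there are exactly two by \cite{CC06}.

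For the remaining cases, write $L=M\otimes M'$ with $h^0(M),h^0(M')\ge r$. A sum $T$ of $r$ generic terms defines a pairing $H^0(M)\times H^0(M')\to\C$ of rank $r$. For any decomposition of $T$ with $r$ summands, the sections of $M$ through its points lie in the left kernel and have codimension at most $r$, so they fill the kernel. Hence all decompositions lie in the base locus $\Gamma$ of this kernel. We use this as follows, assuming $d_1\le d_2$.
\begin{itemize}
\item For $(d,r)=(6,8)$ and $(d_1,d_2,r)=(4,4,7)$, take $M=M'$. Then $\Gamma$ consists of $r+1$ points on an elliptic normal curve of degree $2r+2$. They are independent, so $\delta=1$.
\item For $d_1=1$ take $M=\cO(0,r)$, which is allowed since $3r\le N$. Then $\Gamma$ consists of $r$ independent lines, so $\delta=1$.
\item For $d_1=2$ and $r=2\lceil d_2/2\rceil$ take $M=\cO(1,\lceil d_2/2\rceil)$. For $(d,r)=(3,3)$ and $(4,4)$ take $M=\cO(2)$. Then $\Gamma$ consists of the $r$ given points, so $\delta=1$.
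\end{itemize}
Since $3r\le N$, the only cases left are $(d,r)=(2,2)$, $(d,r)=(4,5)$, and $d_1=2$, $r=d_2+1$ with $d_2$ even. There $N=3r$ and $L=M^{\otimes2}$ with $h^0(M)=r+1$. The determinant of the pairing is a nonzero polynomial vanishing on $\T_r$, against the assumption $\dim\T_r=3r$.
\end{proof}

\begin{thm}\label{main}
Let $V$ be $\sym^d\C^3$ or $\sym^{d_1}\C^2\otimes\sym^{d_2}\C^2$, with arbitrary positive degrees. Let $r\ge2$, and assume that the sum of $r$ general tensors of rank $1$ has a finite number $\delta$ of decompositions with $r$ summands.

Then for every $k\in\{0,1,\dots,\delta\}$ there is a nonempty euclidean open subset $U_k\subset\T_r(\R)$, of dimension $3r$, whose elements have complex rank $r$ and $\delta$ decompositions, exactly $k$ of which are real. In particular, the elements of $U_1$ have real rank $r$ and are identifiable over $\R$.
\end{thm}

\begin{proof}
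By Remark \ref{generic} we need one generic real tensor for each $k$. If $L$ is large and $3r=N$, it is given by Proposition \ref{perfect}. Otherwise Proposition \ref{others} applies.

If $\delta=1$, take for $k=1$ a sum of $r$ real terms, and for $k=0$ a sum of $r-2$ real terms and two conjugate non-real terms, with algebraically independent real parameters.

In the two cases with $\delta=2$ we argue as in \cite{ABC}. Choose a real curve $C$ with real points, generic over $\Q$ among the curves with $2C\in|L|$. By \cite[Theorem 3.3 and Remark 3.4]{ABC}, the real span of a real elliptic normal curve of degree $2r$ with real points contains nonempty open sets on which $0$, $1$ or $2$ of the two decompositions on the curve are real. In each of them take $T$ generic over the field of definition of $C$. The variety of pairs $(C,T)$ with $T$ in the span of $C$ is irreducible and dominates $\T_r$. So $T$ is generic in $\T_r$, and it has no other decompositions.
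\end{proof}

\begin{cor}\label{ternary}
Let $d\ge7$ be not divisible by $3$. There is a nonempty euclidean open subset of $\sym^d\R^3$ whose elements have real and complex rank $(d+1)(d+2)/6$, and are identifiable over $\R$ but not over $\C$.
\end{cor}

\begin{proof}
For $r=(d+1)(d+2)/6$ we have $\T_r=V$ by the Alexander--Hirschowitz theorem \cite{AH}, and $\delta>1$ by \cite{GM}. Take the set $U_1$.
\end{proof}

\section{Further examples}\label{sec:ex}

We first describe the chains in two small cases.

\begin{example}
For ternary septics, $r=12$. By \eqref{levels} there are two possible sequences $(n_1,\dots,n_7)$, namely $(1,0,2,1,3,0,5)$ and $(1,0,2,1,2,2,4)$. Let $p_j$ be the polynomial of the nodes of level $j$. For the first sequence, $p_7,p_5,p_4$ are found in turn by solving linear equations, and there is one chain. For the second, row $7$ determines $p_7$ and row $6$ confines $p_6$ to a pencil. The rows $5$ and $4$ then impose two bilinear conditions on $(p_5,p_6)$ and two on $(p_4,p_5)$, which have four solutions in $\p^1\times\p^2\times\p^1$. This agrees with the classical value $\delta=5$ \cite{RS}.

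Theorem \ref{main} adds the values $2,3,4$ to the second line of Table \ref{tab1}. For octics, where $\delta=16$ \cite{RS}, it gives all seventeen values.
\end{example}

\begin{example}
On $\p^1\times\p^1$ the only defective bidegrees are $(2,2e)$ and $(2e,2)$ \cite{CGG}. So, if $d_1,d_2\ge3$ and $3$ divides $(d_1+1)(d_2+1)$, the sets $U_k$ for $r=(d_1+1)(d_2+1)/3$ are open in the whole space of real tensors. In bidegree $(3,5)$ the rows have lengths $1,2,3,4,4,4,3,2,1$. The argument of Lemma \ref{head}, applied from both ends, gives the sequence $(1,0,2,1,1,2,0,1)$. The middle row is a binary cubic, and its two nodes can be assigned to the levels $4$ and $5$ in two ways. Hence $\delta=2$.
\end{example}

We end with the limits of the result.

\begin{rem}
The finiteness of $\delta$ is needed. If the general tensor of rank $r$ has infinitely many decompositions, then a general real one has either no real decomposition with $r$ summands or infinitely many \cite[Remarks 5.1 and 5.2]{ABC}. This applies to ternary forms of generic rank when $3$ divides $d$. Thus, for our surfaces, real identifiability in rank $r$ holds on a set of full dimension in $\T_r(\R)$ if and only if $\dim\T_r=3r$.
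\end{rem}

\begin{rem}
Theorem \ref{main} is false for arbitrary spaces of tensors. A general real tensor of type $3\times3\times6$ and complex rank $5$ has six decompositions, and if one is real then all are \cite[Section 5]{ABC}. For forms of generic rank in four or more variables we have neither a proof nor a counterexample. Our argument does not reach them, because Proposition \ref{nocancel} depends on the rows being binary forms.
\end{rem}

\end{document}
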